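\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Divisible loads on shared processors:\\ the complexity of collecting the results}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scheduling of a divisible load whose parts run on private processors, while their input and their results pass through the shared ports of a master. If costs are linear and no results are returned, sorting gives an optimal schedule. The complexity of the problem with results has been open since 2005. We prove that it is NP-hard in the strong sense for every fixed positive rational ratio of result size to input size. This holds even for identical processors, and in both the one-port and the two-port model. We then give a polynomial-time approximation scheme for arbitrary tree networks with monotone piecewise linear costs, which include start-up times and memory limits. No fully polynomial scheme exists unless $\mathrm{P}=\mathrm{NP}$. The same technique gives an efficient approximation scheme for the shared multi-processor problem of Dereniowski and Kubiak, where the best known ratio for a single shared processor was $5/8$.
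\end{abstract}

\textbf{Keywords:} divisible loads, return messages, shared processors, NP-hardness, approximation schemes

\section{Introduction}

A divisible job can be cut into parts of any size, and the parts can run in parallel. The gain is limited by the resources that the parts must share, such as a subcontractor's machine in a supply chain or the communication port of a master computer.

Dereniowski and Kubiak~\cite{DK17} consider jobs that run simultaneously on a private processor and on one of $m$ shared processors. They show that maximizing the total weighted overlap is strongly NP-hard. For a single shared processor they give a $1/2$-approximation in~\cite{DK18} and a $5/8$-approximation in~\cite{DK20}. They name subcontracting and divisible load scheduling as the applications of their model, and they ask in~\cite{DK17} for algorithms with worst-case guarantees.

Bharadwaj et al.~\cite{BGMR96} and Drozdowski~\cite{D09} present the theory of divisible loads. In its basic problem a master sends one part of a load to each of its workers in turn. For linear costs it is optimal to serve the fastest links first, see Beaumont et al.~\cite{BCLRY05}. Yang et al.~\cite{YCDLL07} prove that start-up times make the problem NP-hard, and Berli\'nska~\cite{B10} gives fully polynomial approximation schemes for start-up times with negligible transfer times. In these results the workers send nothing back.

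Adler, Gong and Rosenberg~\cite{AGR03} let the workers return their results. They show that on a bus it is best to collect the results in the order in which the parts were sent (FIFO). Beaumont, Marchal and Robert~\cite{BMR05} study links of different speeds. They find the best FIFO schedule and the best schedule that collects in the reverse order (LIFO), but in general neither is optimal. Beaumont et al.~\cite{BMRR06} treat a master that cannot send and receive at the same time. Both papers leave the complexity of the problem open, and later work has turned to heuristics, see Ghatpande et al.~\cite{GNBW08}. To our knowledge neither a hardness proof for linear costs nor an approximation scheme has been known.

In this paper we determine the complexity and the approximability of that problem.
\begin{itemize}
\item On a star with linear costs and identical processors the problem is strongly NP-hard for every fixed rational ratio $z>0$ of result size to input size (Theorem~\ref{thm:hard}). Thus the classical case $z=0$ is the only polynomial one, unless $\mathrm{P}=\mathrm{NP}$.
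\item On a one-port star with linear costs, LIFO processes at least $1-e^{-2}>0.864$ of the optimal load. This constant is tight (Theorem~\ref{thm:lifo}).
\item The problem has a polynomial-time approximation scheme on all trees and for all monotone piecewise linear costs (Theorem~\ref{thm:ptas}).
\item The problem of~\cite{DK17} has an efficient polynomial-time approximation scheme, with $m$ part of the input (Theorem~\ref{thm:wsmp}).
\end{itemize}

The obstacle to a hardness proof is that the scheduler chooses the sizes of the parts, and linear costs do not force any particular size. We use a quadratic inequality from single machine scheduling, see Queyranne~\cite{Q93}, to design instances on which all parts must take the same time to send. What remains is a matching problem that Yu, Hoogeveen and Lenstra~\cite{YHL04} proved hard in their study of flow shops with delays. The obstacle to an approximation scheme is that a loss of load at each level of a tree compounds over the levels. Our rounding loses no load and stretches only the communication times. It builds on the dual approximation of Hochbaum and Shmoys~\cite{HS87} and on the rounding of assignment programs by Shmoys and Tardos~\cite{ST93}, in the iterative form of~\cite{LRS11}.

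Section~\ref{sec:problem} defines the two problems, and Section~\ref{sec:obs} collects basic properties of schedules. Section~\ref{sec:hard} contains the hardness proof and Section~\ref{sec:lifo} the analysis of LIFO. Section~\ref{sec:templates} shows that every schedule is close to one of a few templates. Sections~\ref{sec:trees} and~\ref{sec:wsmp} derive the two approximation schemes from this fact. Section~\ref{sec:concl} closes with open problems.

\section{Problem formulation}\label{sec:problem}

We are given a rooted tree of height $h\ge1$ with $n$ non-root nodes. The root holds $V>0$ units of load. The private processor of a node $j$ needs time $a_j(x)$ to process $x$ units. For a non-root node $j$, sending $x$ units from its parent to $j$ takes time $c_j(x)$, and returning their results takes time $d_j(x)$.

The cost functions vanish at $0$ and are non-decreasing, left-continuous and piecewise linear. Each is given by a list of pieces with rational data, and $a_j(x)>0$ for $x>0$. We allow jumps, which model start-up times, and the value $+\infty$, which models memory limits. The length of the input is denoted by $|I|$.

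A \emph{schedule} splits the load among the private processors. Let $x_j$ be the total load given to the subtree of $j$. Each non-root node $j$ receives one \emph{input message} of length $c_j(x_j)$ and later returns one \emph{output message} of length $d_j(x_j)$. Messages occupy open time intervals, so those of an unused node take no time. The \emph{window} of $j$ is the interval between its two messages. The window of the root is $(0,T)$, where $T$ is the \emph{makespan}. We require that:
\begin{enumerate}[label=(\roman*)]
\item the processing at a node, and all messages between the node and its children, take place within the window of the node;
\item in the \emph{two-port} model, the input messages of the children of a node are pairwise disjoint, and so are their output messages;
\item in the \emph{one-port} model, all messages between a node and its children are pairwise disjoint.
\end{enumerate}
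Processing may overlap communication. The problem of \emph{divisible load scheduling with result collection}, DLRC for short, is to minimize the makespan. Our statements apply to both port models unless we say otherwise.

In a \emph{linear star with ratio $z$} the root does no processing, the other nodes $1,\ldots,n$ are its children, called \emph{workers}, and
\[a_j(x)=a_jx,\qquad c_j(x)=c_jx,\qquad d_j(x)=zc_jx,\]
where $a_j,c_j>0$ and $z\ge0$. This is the setting of~\cite{BMR05,BMRR06}. Schedules for a linear star can be scaled. Hence minimizing the makespan of a given load is equivalent to maximizing the load processed in a given time.

For an example take $z=1$ and three workers with $a_j=1$ and $(c_1,c_2,c_3)=(\frac16,\frac13,\frac13)$. Send loads $6,3,3$ in the intervals $(0,1),(1,2),(2,3)$, and collect their results in $(7,8),(5,6),(6,7)$, respectively. This schedule processes $12$ units in time $8$. It is neither FIFO nor LIFO, and Lemma~\ref{lem:identity} will show that it is optimal.

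In the \emph{weighted shared multi-processor} problem WSMP~\cite{DK17} there are $m$ shared processors and $n$ jobs with processing times $p_j>0$ and weights $w_j\ge0$. Job $j$ runs on its private processor without interruption from time $0$, and it may also use one shared processor. The times it spends on the two add up to $p_j$. A shared processor runs one job at a time. The \emph{overlap} $s_j$ is the time during which $j$ runs on both of its processors, and $\sum_jw_js_j$ is to be maximized.

\section{Simple observations about schedules}\label{sec:obs}

We first describe the messages between one node and its children. An \emph{arrangement} is a finite set of jobs, each with an input length $s_j\ge0$ and an output length $r_j\ge0$, together with two linear orders $\preceq_1$ and $\preceq_2$ on the jobs. The first is the sending order, and the second is the reverse of the collecting order. Define
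\[C_j=\sum_{i\preceq_1j}s_i,\qquad D_j=\sum_{i\preceq_2j}r_i,\qquad \lambda_j=C_j+D_j,\qquad U=\sum_j(s_j+r_j).\]
We call $\lambda_j$ the \emph{lag} of $j$. Note that $\lambda_j\le U$.

\begin{observation}\label{obs:lag}
Let $t_j\ge0$ for each child $j$ of a node. Messages of lengths $s_j,r_j$ can be placed in a window of length $t$, leaving each child $j$ a window of length at least $t_j$, if and only if some arrangement of them satisfies $\lambda_j+t_j\le t$ for all $j$ and, in the one-port model, $U\le t$.
\end{observation}
\begin{proof}
Given a placement in $(0,t)$, order the inputs by non-decreasing end times and the outputs by non-increasing start times. The input of $j$ ends no earlier than $C_j$, and its output starts no later than $t-D_j$. Hence $t_j\le t-\lambda_j$. In the one-port model all messages are disjoint, so $U\le t$.

Conversely, place the input of $j$ in $(C_j-s_j,C_j)$ and its output in $(t-D_j,t-D_j+r_j)$. If $U\le t$, then all inputs precede all outputs.
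\end{proof}

The next observation follows from the monotonicity of the costs.

\begin{observation}\label{obs:mono}
If a subtree can process a load $x$ in a window of length $t$, then it can process any load of at most $x$ in any window of length at least $t$.\qed
\end{observation}

Now consider a schedule of makespan at most $T$ on a linear star. We have $s_j=c_jx_j$ and $r_j=zs_j$. Put $\ell_j=a_j/c_j$, so that worker $j$ computes for $\ell_js_j$ time units. Observation~\ref{obs:lag} gives an arrangement in which
\begin{equation}\label{eq:slack}
\delta_j:=T-\lambda_j-\ell_js_j\ge0\qquad\text{for each }j.
\end{equation}
The orders do not appear on either side of the following inequality, except through the non-negative slacks $\delta_j$.

\begin{lemma}\label{lem:quad}
For each set $A$ of workers,
\[\sum_{j\in A}\ell_js_j^2+\frac{1+z}{2}\left(\Big(\sum_{j\in A}s_j\Big)^2+\sum_{j\in A}s_j^2\right)+\sum_{j\in A}s_j\delta_j\le T\sum_{j\in A}s_j.\]
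Equality holds if $A$ contains all workers.
\end{lemma}
\begin{proof}
For any linear order $\preceq$,
\[\sum_{j\in A}\ \sum_{i\in A,\,i\preceq j}s_is_j=\frac12\left(\Big(\sum_{j\in A}s_j\Big)^2+\sum_{j\in A}s_j^2\right)=:Q.\]
Hence $\sum_{j\in A}s_jC_j\ge Q$ and $\sum_{j\in A}s_jD_j\ge zQ$, with equalities if $A$ contains all workers. Multiply $\ell_js_j+\lambda_j+\delta_j=T$ by $s_j$ and sum over $j\in A$.
\end{proof}

\section{DLRC is NP-hard in the strong sense}\label{sec:hard}

We reduce from Restricted Numerical 3-Dimensional Matching (RN3DM). Its input consists of integers $v_1,\ldots,v_n$ and $E$ with $\sum_jv_j+n(n+1)=nE$. The question is whether there are permutations $\alpha,\beta$ of $\{1,\ldots,n\}$ with $v_j+\alpha(j)+\beta(j)=E$ for each $j$. This problem is strongly NP-complete~\cite{YHL04}.

Fix $z=p/q$, where $p$ and $q$ are coprime positive integers. A sequence $e_1,\ldots,e_N$ of multiples of $1/q$ is \emph{balanced} if
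\[1+z\le e_j\le(1+z)N\ \text{ for each }j,\qquad\text{and}\qquad\sum_je_j=(1+z)\frac{N(N+1)}{2}.\]
It is \emph{realizable} if there are permutations $\pi,\rho$ of $\{1,\ldots,N\}$ with $\pi(j)+z\rho(j)=e_j$ for each $j$.

From a balanced sequence we construct a linear star with ratio $z$ and $N$ workers. Set
\begin{equation}\label{eq:instance}
T=(1+z)(N+1),\qquad \ell_j=T-e_j,\qquad a_j=1,\qquad c_j=\frac1{\ell_j},\qquad V=\sum_j\ell_j=\frac{NT}{2}.
\end{equation}
Note that $1+z\le\ell_j\le(1+z)N$ and that $x_j=\ell_js_j$.

The proof has three steps. Lemma~\ref{lem:realizable} shows that realizability is hard to decide. Lemma~\ref{lem:identity} writes the difference between $V$ and the load of any schedule as a sum of non-negative terms. Lemma~\ref{lem:gap} concludes that a load close to $V$ can be processed in time $T$ exactly when the sequence is realizable.

\begin{lemma}\label{lem:realizable}
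It is NP-hard to decide whether a balanced sequence is realizable.
\end{lemma}
\begin{proof}
Given an instance of RN3DM, let $b_j=E-v_j-2$. Then $\sum_jb_j=n(n-1)$, and we ask for bijections $\alpha,\beta\colon\{1,\ldots,n\}\to\{0,\ldots,n-1\}$ with $\alpha(j)+\beta(j)=b_j$. We may assume $0\le b_j\le2n-2$, since otherwise the answer is negative.

Let $N=pqn$. Let $f_1,\ldots,f_{N-n}$ list the elements of $\{1,\ldots,N\}$ outside $\{1+pi:0\le i<n\}$, and let $g_1,\ldots,g_{N-n}$ list those outside $\{1+qi:0\le i<n\}$. Define
\[e_j=1+z+pb_j\quad(1\le j\le n),\qquad e_{n+i}=f_i+zg_i\quad(1\le i\le N-n).\]
For $j\le n$ we have $e_j\le(1+p(n-1))+z(1+q(n-1))\le(1+z)N$. Moreover,
\[\sum_{j\le n}e_j=\sum_{i=0}^{n-1}\big((1+pi)+z(1+qi)\big).\]
Hence the sequence is balanced.

If $\alpha,\beta$ exist, then it is realized by $\pi(j)=1+p\alpha(j)$ and $\rho(j)=1+q\beta(j)$ for $j\le n$, together with $\pi(n+i)=f_i$ and $\rho(n+i)=g_i$.

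Conversely, suppose that $\pi,\rho$ realize it. For $j\le n$ we have $q(\pi(j)-1)+p(\rho(j)-1)=pqb_j$. Since $p$ and $q$ are coprime, $\alpha(j)=(\pi(j)-1)/p$ and $\beta(j)=(\rho(j)-1)/q$ are non-negative integers, and their sum is $b_j$. Both maps are injective, so the values of each add up to at least $n(n-1)/2$. The two sums together equal $n(n-1)$. Therefore both maps are onto $\{0,\ldots,n-1\}$.
\end{proof}

\begin{lemma}\label{lem:identity}
Suppose that a schedule of makespan at most $T$ processes a load $X$ on the star~\eqref{eq:instance}. Let $\Delta_j=s_j-1$. Then
\[2(V-X)=\sum_j\ell_j\Delta_j^2+\frac{1+z}{2}\left(\Big(\sum_j\Delta_j\Big)^2+\sum_j\Delta_j^2\right)+\sum_js_j\delta_j.\]
\end{lemma}
\begin{proof}
Let $S=\sum_js_j$. Since $X=\sum_j\ell_js_j$ and $s_j^2=2s_j-1+\Delta_j^2$, we have
\[\sum_j\ell_js_j^2=2X-V+\sum_j\ell_j\Delta_j^2\]
and
\[S^2+\sum_js_j^2=2(N+1)S-N(N+1)+\Big(\sum_j\Delta_j\Big)^2+\sum_j\Delta_j^2.\]
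By~\eqref{eq:instance}, $\frac{1+z}{2}\big(2(N+1)S-N(N+1)\big)=TS-V$. Substitute these expressions into the equality of Lemma~\ref{lem:quad}. The terms $TS$ cancel, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\eta=1/(2qT)$. If the sequence is realizable, then a one-port schedule processes the load $V$ in time $T$. If a two-port schedule processes more than $V-\eta^2/2$ in time $T$, then the sequence is realizable.
\end{lemma}
\begin{proof}
Let $\pi,\rho$ realize the sequence. Give worker $j$ the load $\ell_j$, so that $s_j=1$ and $r_j=z$. Put $j$ in position $\pi(j)$ of the first order and in position $\rho(j)$ of the second. Then $\lambda_j+a_jx_j=e_j+\ell_j=T$ and $U=(1+z)N<T$. Observation~\ref{obs:lag} gives the required schedule.

Now suppose that $X>V-\eta^2/2$. All terms in Lemma~\ref{lem:identity} are non-negative and $\ell_j\ge1$. Thus $|\Delta_j|<\eta$ and $s_j\delta_j<\eta^2$ for each $j$. Since $\eta<1/2$, we get $s_j>1/2$ and $\delta_j<\eta$. Let $\pi(j)$ and $\rho(j)$ be the positions of $j$ in the two orders. Replacing each $s_i$ by $1$ in~\eqref{eq:slack} gives
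\[|\pi(j)+z\rho(j)+\ell_j-T|\le\delta_j+\eta\big(\pi(j)+z\rho(j)+\ell_j\big)<\eta\big(1+2(1+z)N\big)<2T\eta=\frac1q.\]
The left-hand side equals $|\pi(j)+z\rho(j)-e_j|$ and is a multiple of $1/q$. Hence it is zero.
\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed rational $z>0$ and in either port model, the decision version of DLRC on linear stars with ratio $z$ is strongly NP-complete, even if $a_1=\cdots=a_n$. The problem has no fully polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{theorem}
\begin{proof}
For fixed orders the conditions of Observation~\ref{obs:lag} are linear in the loads, so the problem is in NP. Every one-port schedule is a two-port schedule. Hence, by Lemma~\ref{lem:gap} and scaling, in both models the optimal makespan for the load $V$ is at most $T$ if the sequence is realizable, and at least
\[\frac{TV}{V-\eta^2/2}>T\Big(1+\frac{\eta^2}{2V}\Big)\]
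otherwise. All numerators and denominators in~\eqref{eq:instance} are polynomial in $N$, and so is $2V/\eta^2$. Both claims now follow from Lemma~\ref{lem:realizable}.
\end{proof}

\section{An $O(n\log n)$ approximation for linear stars}\label{sec:lifo}

Lemma~\ref{lem:quad} also bounds the loss of the LIFO schedule of~\cite{BMR05}. Let $T=1$, number the workers so that $c_1\le\cdots\le c_n$, and define
\[u_j=\frac{(1+z)c_j}{a_j},\qquad t_j=\prod_{i\le j}\frac1{1+u_i},\qquad G_j=\sum_{i\le j}\frac{2u_i}{2+u_i}.\]
The LIFO schedule gives worker $j$ the load $t_j/a_j$ and takes $1,\ldots,n$ for both orders. The messages of $j$ have total length $u_jt_j=t_{j-1}-t_j$, where $t_0=1$. Thus $\lambda_j=1-t_j$ and $U\le1$, and the schedule is feasible in the one-port model.

For any schedule let $y_i=s_i+r_i$ and $Y_j=\sum_{i\le j}y_i$. For LIFO we have $Y_j=1-t_j$.

\begin{lemma}\label{lem:prefix}
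Every one-port schedule of makespan at most $1$ satisfies $(1-e^{-2})Y_j\le1-t_j$ for each $j$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:quad} to $A=\{1,\ldots,j\}$ and multiply by $1+z$. With the Cauchy--Schwarz inequality this gives
\[Y_j\ge\sum_{i\le j}\Big(\frac1{u_i}+\frac12\Big)y_i^2+\frac{Y_j^2}{2}\ge Y_j^2\Big(\frac1{G_j}+\frac12\Big).\]
Hence $Y_j\le(1/G_j+1/2)^{-1}$. Since $\ln(1+u)\ge2u/(2+u)$ for $u\ge0$, we also have $1-t_j\ge1-e^{-G_j}$.

If $G_j\ge2$, then the claim follows from $Y_j\le U\le1$. Otherwise use $1-t_j\ge\varphi(G_j)Y_j$, where $\varphi(G)=(1-e^{-G})(1/G+1/2)$. We have
\[\varphi'(G)=e^{-G}G^{-2}\big(1+G+G^2/2-e^G\big)<0,\]
so $\varphi(G_j)\ge\varphi(2)=1-e^{-2}$.
\end{proof}

\begin{theorem}\label{thm:lifo}
On a one-port linear star the LIFO schedule processes at least $1-e^{-2}$ times the optimal load. It can be found with $O(n\log n)$ arithmetic operations, and the constant is tight for $z=1$.
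\end{theorem}
\begin{proof}
With the convention $1/c_{n+1}=0$, the load of any schedule equals
\[\frac1{1+z}\sum_j\frac{y_j}{c_j}=\frac1{1+z}\sum_j\Big(\frac1{c_j}-\frac1{c_{j+1}}\Big)Y_j.\]
The coefficients are non-negative, so Lemma~\ref{lem:prefix} gives the bound. Sorting dominates the running time.

For tightness take $z=1$, $c_j=1$, $a_j=n-1$ and $T=2n$. Unit loads in FIFO order have $\lambda_j=n+1$ and $U=2n$, so a load $n$ can be processed. LIFO processes $n\big(1-(\frac{n-1}{n+1})^n\big)$, and $(\frac{n-1}{n+1})^n$ tends to $e^{-2}$.
\end{proof}

\section{Schedules fit into few templates}\label{sec:templates}

A template reserves room for messages without saying which jobs use it. We show that a few templates approximate all arrangements, and that a template can be filled without any loss of value. Fix integers $k\ge4$ and $L\ge1$, and put
\[\mu=1+\frac4k\le2,\qquad\gamma=\frac1{72k^4}.\]

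\subsection{Templates}

A \emph{class} is a triple $\kappa=(\sigma,\hat C,\hat D)$, where the \emph{scale} $\sigma$ is one of $1,2,4,\ldots,2^L$ and $\hat C,\hat D\in\{\sigma/k,2\sigma/k,\ldots,2\sigma\}$. There are $4k^2$ classes of each scale.

A \emph{template} $\tau$ selects a possibly empty set of classes. It gives each selected class at most $4/\gamma$ \emph{slots} and exactly one \emph{bin}. Slots and bins are called \emph{containers}. A container in a class of scale $\sigma$ has a capacity $(S,R)$, where $S$ and $R$ are multiples of $\gamma^2\sigma$ in $[0,2\sigma]$. There are $2^{O(k^4\log k)}$ choices for each class, so the number of templates is
\begin{equation}\label{eq:count}
2^{O(Lk^6\log k)}.
\end{equation}

We regard each selected class as a single job. Its input length is $4\gamma\sigma$ plus the sum of $S$ over its containers. Its output length is $4\gamma\sigma$ plus the sum of $R$. Take the classes by non-decreasing $\hat C$ for the first order and by non-decreasing $\hat D$ for the second, breaking ties by a fixed rule. In the resulting arrangement let $\Lambda_\kappa$ be the lag of $\kappa$, and let $U(\tau)$ be the total length.

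A job with lengths $(s,r)$ \emph{fits} a slot of capacity $(S,R)$ if $s\le S$ and $r\le R$. It fits a bin of scale $\sigma$ if $s+r\le\gamma\sigma$. A \emph{packing} puts each job into a container that it fits. A slot receives at most one job, and the jobs in a bin of capacity $(S,R)$ satisfy $\sum s_j\le S$ and $\sum r_j\le R$. In a \emph{loose packing} these two sums may exceed $S$ and $R$ by $4\gamma\sigma$. We write $\kappa(j)$ for the class that receives $j$.

\begin{observation}\label{obs:loose}
The jobs of a loose packing into $\tau$ have an arrangement with $U\le U(\tau)$ and $\lambda_j\le\Lambda_{\kappa(j)}$ for each $j$.
\end{observation}
\begin{proof}
In both orders replace each class by its jobs. Their total input and output lengths do not exceed those of the class.
\end{proof}

\begin{lemma}\label{lem:template}
The jobs of any arrangement whose lags are smaller than $2^{L+1}$ have a packing into some template $\tau$ such that
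\[U(\tau)\le\mu\max\{1,U\}\qquad\text{and}\qquad\Lambda_{\kappa(j)}\le\mu\max\{1,\lambda_j\}\ \text{ for each }j.\]
\end{lemma}
\begin{proof}
Let $\sigma_j$ be the largest power of two not exceeding $\max\{1,\lambda_j\}$. Let $\hat C_j$ and $\hat D_j$ be the least positive multiples of $\sigma_j/k$ that are at least $C_j$ and $D_j$, respectively. Since $\lambda_j<2\sigma_j$, the triple $\kappa(j)=(\sigma_j,\hat C_j,\hat D_j)$ is a class. Select the classes that arise in this way. For each $y\ge0$,
\begin{equation}\label{eq:prefix}
\sum_{j:\,\hat C_j\le y}s_j\le y\qquad\text{and}\qquad\sum_{j:\,\hat D_j\le y}r_j\le y.
\end{equation}
Indeed, the first sum is at most $C_i$, where $i$ is the last of its jobs in the first order. The second sum is bounded in the same way.

Consider a selected class of scale $\sigma$. By~\eqref{eq:prefix} its jobs satisfy $\sum s_j\le2\sigma$ and $\sum r_j\le2\sigma$. Hence at most $4/\gamma$ of them have $s_j+r_j>\gamma\sigma$. Give each of these a slot whose capacity is $(s_j,r_j)$ rounded up to multiples of $\gamma^2\sigma$. Put the other jobs into the bin, and let its capacity be their total lengths rounded up in the same way. All capacities are at most $2\sigma$, because $1/\gamma$ is an integer. This defines $\tau$ and the packing.

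The input length of the class exceeds the total input length of its jobs by at most
\[(4/\gamma+1)\gamma^2\sigma+4\gamma\sigma\le9\gamma\sigma.\]
The scales not exceeding $y$ add up to at most $2y$. Thus the total excess of all classes of scale at most $y$ is bounded by
\begin{equation}\label{eq:excess}
4k^2\cdot9\gamma\cdot2y=y/k^2.
\end{equation}
The same holds for output lengths.

Let $(\sigma,\hat C,\hat D)$ be $\kappa(j)$ or a class that precedes it in the first order. Then $\hat C\le\hat C_j$, and so $\sigma\le k\hat C_j$. By~\eqref{eq:prefix} and~\eqref{eq:excess}, all such classes together have input length at most $(1+1/k)\hat C_j$. The second order is symmetric. Therefore
\[\Lambda_{\kappa(j)}\le\Big(1+\frac1k\Big)(\hat C_j+\hat D_j)\le\Big(1+\frac1k\Big)\Big(\lambda_j+\frac{2\sigma_j}{k}\Big)\le\mu\max\{1,\lambda_j\}.\]
Finally, every selected scale is at most $\max\{1,U\}$. By~\eqref{eq:excess}, $U(\tau)\le U+2\max\{1,U\}/k^2\le\mu\max\{1,U\}$.
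\end{proof}

\subsection{Filling the containers}

Suppose that we are given the containers of one or more templates, and jobs whose lengths are still to be chosen. An \emph{option} $o$ specifies a job, a container, lengths $(s_o,r_o)$ that fit the container, and a value $v_o\ge0$. A \emph{selection} contains at most one option for each job, and its value is the sum of their values. The next lemma is a two-constraint variant of the rounding in~\cite{ST93,LRS11}.

\begin{lemma}\label{lem:round}
Given a list of options, one can find in polynomial time a selection that is a loose packing and whose value is at least that of every selection that is a packing.
\end{lemma}
\begin{proof}
Maximize $\sum_ov_o\xi_o$ over $\xi\ge0$ subject to the following constraints. The variables of each job add up to at most $1$, and so do those of each slot. The variables of each bin of capacity $(S,R)$ satisfy $\sum s_o\xi_o\le S$ and $\sum r_o\xi_o\le R$. Every selection that is a packing gives a feasible solution.

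Repeat the following step until all variables are fixed. Find an optimal vertex of the program in the variables that are still free. Fix each variable whose value is $0$ or $1$. Then delete both constraints of each bin that has at most four free variables. The current solution stays feasible, so the optimal value never decreases.

We claim that each step fixes a variable or deletes a constraint. Otherwise all $\nu\ge1$ free variables are fractional, and each bin whose constraints remain has at least five of them. The vertex is determined by $\nu$ linearly independent tight constraints of jobs, slots and bins. Let each free variable give half a token to its job and half a token to its container. A tight job or slot constraint that contains a free variable contains at least two, because its right-hand side is an integer. So it receives at least one token. A remaining bin receives at least $5/2$ tokens for its two constraints.

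Hence there can be $\nu$ tight constraints containing free variables only if no bin constraint remains and each free variable lies in a tight job constraint and in a tight slot constraint. But then, on the free variables, the tight job constraints and the tight slot constraints have the same sum. They are linearly dependent, and this contradiction proves the claim.

The process therefore ends with a selection after polynomially many steps. When the constraints of a bin are deleted, the options already fixed to $1$ respect its capacity. At most four more options are added later, each with $s_o+r_o\le\gamma\sigma$. Thus the selection is a loose packing.
\end{proof}

\section{An approximation scheme for trees}\label{sec:trees}

We first give a procedure for a fixed target $T$. It finds a schedule of makespan at most $(1+5/k)T$ whenever a schedule of makespan at most $T$ exists. Change the unit of time so that $T=3kh$, and let
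\[H=\mu T+3h=(1+5/k)T,\qquad L=\lfloor\log_2(T+1)\rfloor.\]
Note that $H$ is an integer. Let $\Gamma$ be the set of multiples of $1/(2n)$ in $[0,T]$. For a cost function $f$ and $t\ge0$ write $f^{-1}(t)=\max\{x\in[0,V]:f(x)\le t\}$. The maximum exists by left-continuity.

We compute numbers $F_v(t)$ for all nodes $v$ and all $t\in\{0,\ldots,H\}$, starting from the leaves. For a leaf put $F_v(t)=a_v^{-1}(t)$. For any other node $v$ go through all templates $\tau$, skipping in the one-port model those with $U(\tau)>t$. The jobs are the children of $v$. For each child $j$, each container of a class $\kappa$ with $\Lambda_\kappa\le t$, and each pair $(s,r)\in\Gamma^2$ that fits the container, create an option of value
\begin{equation}\label{eq:value}
\min\big\{c_j^{-1}(s),\ d_j^{-1}(r),\ F_j(\lfloor t-\Lambda_\kappa\rfloor)\big\}.
\end{equation}
Apply Lemma~\ref{lem:round} to these options. Let $W$ be the largest value obtained over all templates, and put
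\[F_v(t)=\min\{V,\ a_v^{-1}(t)+W\}.\]

\begin{lemma}\label{lem:sound}
The subtree of $v$ can process the load $F_v(t)$ in a window of length $t$.
\end{lemma}
\begin{proof}
We use induction from the leaves, for which the claim is clear. Take the selection of value $W$. Give each selected child a load equal to the value of its option, and give the other children nothing. By~\eqref{eq:value} the messages of a selected child $j$ are no longer than the lengths in its option. By Observations~\ref{obs:loose} and~\ref{obs:lag} all messages can be placed so that $j$ has a window of length at least $t-\Lambda_{\kappa(j)}$. This window suffices by~\eqref{eq:value}, induction and Observation~\ref{obs:mono}. The node $v$ itself processes $a_v^{-1}(t)$ units. If the total exceeds $V$, reduce it by Observation~\ref{obs:mono}.
\end{proof}

The next lemma shows that the factor $\mu$ is paid only once, whatever the height of the tree. The reason is that it multiplies only the lags, and the lags along any path from the root add up to at most $T$.

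\begin{lemma}\label{lem:complete}
Consider a schedule for the load $V$ with makespan at most $T$. Let $t_v$ be the length of the window of $v$, let $x_v$ be the load of its subtree, and let $h_v$ be the height of that subtree. Then $F_v(t)\ge x_v$ for each integer $t$ with $\mu t_v+3h_v\le t\le H$.
\end{lemma}
\begin{proof}
Since $t\ge t_v$, the private processor of $v$ has load at most $a_v^{-1}(t)$. This settles the case of a leaf. For any other node it remains to show that $W\ge\sum_jx_j$, where $j$ ranges over the children of $v$. We use induction.

By Observation~\ref{obs:lag} the children have an arrangement with $\lambda_j\le t_v-t_j$ and, in the one-port model, $U\le t_v$. Round all message lengths up to elements of $\Gamma$. This increases $U$ and each lag by at most $1$, so the new lags are at most $T+1<2^{L+1}$. Lemma~\ref{lem:template} gives a packing of the rounded jobs into a template $\tau$ with
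\[\Lambda_{\kappa(j)}\le\mu(t_v-t_j+1)\le\mu(t_v-t_j)+2.\]
In the one-port model we also have $U(\tau)\le\mu(t_v+1)\le t$, because $h_v\ge1$. So $\tau$ is not skipped. Furthermore,
\[\lfloor t-\Lambda_{\kappa(j)}\rfloor\ge\mu t_j+3h_v-3\ge\mu t_j+3h_j\ge0.\]
Thus the rounded lengths of $j$ and its container form one of the options. By induction the third term in~\eqref{eq:value} is at least $x_j$. So are the first two, since the rounded lengths are at least $c_j(x_j)$ and $d_j(x_j)$. These options form a packing, and Lemma~\ref{lem:round} gives $W\ge\sum_jx_j$.
\end{proof}

\begin{theorem}\label{thm:ptas}
In either port model and for each $\eps\in(0,1/2]$, a schedule for DLRC whose makespan is at most $1+\eps$ times the optimum can be found in time
\[(h/\eps)^{O(\eps^{-6}\log(1/\eps))}\,|I|^{O(1)},\]
provided that some schedule exists. In particular, DLRC has a polynomial-time approximation scheme on all trees. On stars the degree of the polynomial does not depend on $\eps$.
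\end{theorem}
\begin{proof}
If a schedule of makespan at most $T$ exists, then Lemma~\ref{lem:complete} gives $F_v(H)=V$ at the root. The proof of Lemma~\ref{lem:sound} then constructs a schedule of makespan $H=(1+5/k)T$.

We now choose $T$, in the original unit of time. Some node processes at least $V/(n+1)$ units, so the optimum is at least $T_0=\min_va_v(V/(n+1))>0$. Let $T_1$ be the sum, over all cost functions, of their largest finite values on $[0,V]$. Performing the operations of any schedule one at a time shows that the optimum is at most $T_1$. Run the procedure for all targets $T_0(1+1/k)^i\le(1+1/k)T_1$ with $i\ge0$, and return the shortest schedule found for the load $V$. There are $k|I|^{O(1)}$ targets. The approximation ratio is at most $(1+1/k)(1+5/k)\le1+8/k$, so we take $k=\lceil8/\eps\rceil$.

Since $L=O(\log(kh))$, by~\eqref{eq:count} there are $(kh)^{O(k^6\log k)}$ templates. For each template and each of the $(n+1)(H+1)$ table entries, the number of options is polynomial in $n$ and $k$. Whenever a load is reduced, we empty the private processors one by one. All loads are then integer combinations of $V$ and polynomially many values of the inverse cost functions, so they have a common denominator of polynomial length. This gives the stated running time.
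\end{proof}

\section{An approximation scheme for WSMP}\label{sec:wsmp}

By~\cite[Observation 3.3]{DK17}, WSMP has an optimal schedule in which each job uses at most one interval on a shared processor and ends there no later than on its private processor. The problem is therefore to choose disjoint sequences of jobs for the $m$ shared processors, and overlaps $s_j\ge0$ for these jobs, such that
\[C_j+s_j\le p_j.\]
Here $C_j$ is the total overlap of $j$ and its predecessors in its sequence. Conversely, any such choice is realized by running $j$ in $(0,p_j-s_j)$ on its private processor and in $(C_j-s_j,C_j)$ on its shared one. Each sequence is an arrangement with $r_j=0$ and $\lambda_j=C_j$.

Call a choice \emph{$\theta$-feasible} if $C_j+s_j\le\theta p_j$ for each chosen job. Dividing its overlaps by $\theta$ makes it feasible and divides its value by $\theta$. Let $\OPT$ denote the optimal value. We begin with processing times of bounded ratio.

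\begin{lemma}\label{lem:bounded}
Let $\theta=\mu(1+2/k)$. If all $p_j$ lie in an interval $[P,k^{k-1}P)$, then a schedule of value at least $\OPT/(\theta(1+1/k))$ can be found in time $f(k)|I|^{O(1)}$, where $f$ is a computable function.
\end{lemma}
\begin{proof}
We may assume $m\le n$. Change the unit of time so that $P=k$, and let $L=\lfloor\log_2(k^k+1)\rfloor$. The number $K$ of templates now depends only on $k$. Let $M$ consist of $0$ and the numbers $\lceil(1+1/k)^i\rceil$ for $i\ge0$.

Go through all multisets of at most $m$ templates whose multiplicities lie in $M$. Their number is at most $(2+k\log_2m)^K$, which is at most $m$ times a function of $k$. Assign the templates of a multiset to distinct shared processors. For each job $j$, each container of a class $\kappa$, and each multiple $s$ of $1/n$ in $[0,k^k]$, create an option with lengths $(s,0)$ and value $w_js$, provided that these lengths fit the container and $\Lambda_\kappa+s\le\theta p_j$. By Observation~\ref{obs:loose}, the selection found by Lemma~\ref{lem:round} gives a $\theta$-feasible choice. Take the best one over all multisets and divide its overlaps by $\theta$.

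To bound the value, take an optimal schedule and round each overlap $s_j$ up to a multiple $s_j'$ of $1/n$. Each $C_j$ grows by at most $1$. Apply Lemma~\ref{lem:template} to each shared processor. Since $p_j\ge k$,
\[\Lambda_{\kappa(j)}+s_j'\le\mu(C_j+1)+s_j+1\le\mu(p_j+2)\le\theta p_j.\]
We obtain a packing of value at least $\OPT$ into $m$ templates, and it uses only permitted options. Round the multiplicity of each template down to an element of $M$, keeping its most valuable copies. This divides each multiplicity, and hence the value, by at most $1+1/k$. The resulting multiset is one of those tried, so Lemma~\ref{lem:round} gives the claim.
\end{proof}

The shifting technique of Hochbaum and Maass~\cite{HM85} removes the bound on the ratio.

\begin{theorem}\label{thm:wsmp}
For each $\eps\in(0,1)$, a schedule for WSMP of total weighted overlap at least $(1-\eps)\OPT$ can be found in time $g(\eps)|I|^{O(1)}$, where $g$ is a computable function and $m$ is part of the input.
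\end{theorem}
\begin{proof}
Let $k=\lceil10/\eps\rceil$. For each $i\in\{0,\ldots,k-1\}$ discard the jobs with $\lfloor\log_kp_j\rfloor\equiv i\pmod k$. The remaining jobs fall into groups indexed by integers $b$. Group $b$ has processing times in
\[[P_b,\,k^{k-1}P_b)=[P_b,\,P_{b+1}/k),\qquad\text{where }P_b=k^{i+bk+1}.\]
Apply Lemma~\ref{lem:bounded} to each non-empty group. On each shared processor concatenate the resulting sequences in increasing order of $b$.

Group $b$ occupies less than $P_{b+1}/k$ time units on any shared processor. A job $j$ of group $b$ is therefore delayed by at most $\sum_{b'\le b}P_{b'}/k\le2P_b/k\le2p_j/k$. So the concatenation is $(1+2/k)$-feasible, and we divide its overlaps by $1+2/k$.

Each job is discarded for exactly one $i$. For some $i$ the discarded jobs thus contribute at most $\OPT/k$ to a fixed optimal schedule. The restriction of that schedule to any group is feasible, so the optimal values of the groups add up to at least $(1-1/k)\OPT$. The best of the $k$ schedules has value at least
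\[\frac{1-1/k}{(1+1/k)(1+2/k)^2(1+4/k)}\,\OPT\ge\Big(1-\frac{10}{k}\Big)\OPT.\qedhere\]
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

Collecting the results makes the basic divisible load problem strongly NP-hard, however small the results are relative to the input. The problem can still be approximated to any fixed accuracy in polynomial time, on every tree and with start-up times and memory limits. Unless $\mathrm{P}=\mathrm{NP}$, the running time cannot also be polynomial in $1/\eps$. Total weighted overlap on shared processors can likewise be approximated to any fixed accuracy.

Both schemes depend on $\eps$ too heavily for practical use. It would be useful to have a fast algorithm for linear stars that improves on the ratio $1-e^{-2}$ of LIFO. We also do not know whether the factor depending on $h$ in Theorem~\ref{thm:ptas} can be replaced by a function of $\eps$ alone.

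Our model allows one message in each direction on a link. We leave open whether Theorems~\ref{thm:hard} and~\ref{thm:ptas} extend to schedules that send the load in several installments.

\end{document}
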